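\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}

\title[The existence problem for Einstein nilmanifolds]{The existence problem for non Ricci-flat Einstein pseudo-metrics on nilpotent Lie algebras}
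\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C25, 22E25, 17B30, 14P05.}
\keywords{Einstein pseudo-Riemannian metrics, characteristically nilpotent Lie algebras, moduli spaces, $\G_2^*$-structures.}

\begin{document}

\begin{abstract}
Conti and Rossi asked whether every characteristically nilpotent Lie algebra has an Einstein pseudo-metric of nonzero scalar curvature. We show that the answer is negative, by means of an explicit Lie algebra of dimension 30. The proof determines all such pseudo-metrics, of every signature, on a large class of nilpotent Lie algebras. We then show that every real algebraic set is homeomorphic to the moduli space of non Ricci-flat Einstein pseudo-metrics on some characteristically nilpotent Lie algebra, and that the existence problem is complete for the existential theory of the reals. Finally, we observe that on a nilpotent Lie algebra no such pseudo-metric comes from a closed $\G_2^*$-structure, which answers a question of Fern\'andez, Freibert and S\'anchez.
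\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian metric $g$ is \emph{Einstein} if $\Ric(g)=\lambda g$ for a constant $\lambda$, and it is \emph{non Ricci-flat} if moreover $\lambda\neq0$. In that case exactly one real multiple of $g$ satisfies
\begin{equation}\label{eq:E}
\Ric(g)=\tfrac12\,g .
\end{equation}
A left-invariant metric on a Lie group is the same as a \emph{pseudo-metric}, that is, a nondegenerate symmetric bilinear form, on its Lie algebra $\frg$. We denote by $\cE(\frg)$ the space of all pseudo-metrics on $\frg$ satisfying \eqref{eq:E}, of any signature, modulo $\Aut(\frg)$, with the quotient topology.

Let $\frg$ be nilpotent. By Milnor \cite{Mi}, no solution of \eqref{eq:E} is definite. Conti and Rossi found indefinite solutions in dimension 8 \cite{CR1} and then in every higher dimension \cite{CR3}. Fern\'andez, Freibert and S\'anchez \cite{FFS} found one in dimension 7, the lowest possible. When the structure constants are rational, these solutions give compact Einstein nilmanifolds.

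The problem behind these works is to decide which nilpotent Lie algebras have $\cE(\frg)\neq\emptyset$. A necessary condition is that every derivation be traceless \cite[Theorem 4.1]{CR1}. As far as we know, no Lie algebra satisfying this condition had been excluded. The finer nonexistence results concern special pseudo-metrics, such as those adapted to a nice basis \cite{CR2,CR3} or the Lorentzian ones \cite{BT}. The trace condition certainly holds if $\frg$ is \emph{characteristically nilpotent}, meaning that all its derivations are nilpotent, and Conti and Rossi asked \cite[Question 3.6]{CR2}:
\begin{center}
\emph{Does every characteristically nilpotent Lie algebra have\\ an Einstein pseudo-metric of nonzero scalar curvature?}
\end{center}

We answer this question in the negative with a Lie algebra of dimension 30 (Theorem \ref{th:example}). The difficulty is to control all pseudo-metrics at once, without the convexity available in the Riemannian case. We do this for the class of Lie algebras introduced in section \ref{sec:algebras}. For these, Theorem \ref{th:reduction} describes the whole of $\cE(\frg)$ in terms of the critical points of an explicit function.

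The same description shows that the trace condition cannot be repaired in any simple way. \emph{Every real algebraic set is homeomorphic to $\cE(\frg)$ for some characteristically nilpotent $\frg$} (Theorem \ref{th:universal}). Moreover, deciding whether $\cE(\frg)$ is nonempty is equivalent, in polynomial time, to deciding whether an arbitrary system of polynomial equations has a real solution (Corollary \ref{cor:ETR}). In particular it is NP-hard, while the trace condition is checked by linear algebra.

In \cite{FFS} it is also asked whether a closed $\G_2^*$-structure on some 7-dimensional nilpotent Lie algebra induces a non Ricci-flat Einstein pseudo-metric. In section \ref{sec:G2} we note that Bryant's argument for closed $\G_2$-structures \cite{Br} does not need definiteness, and that it gives a negative answer.

Several of our ingredients have antecedents. Splitting the Einstein equation into a linear and a multiplicative system is the method used for diagonal metrics in \cite{CR2,CR3}. An equation of the form ``commutator equals identity plus low rank'' is familiar from Calogero--Moser systems \cite{KKS}, and pairing it with the centralizer is standard for quivers \cite{CB}. The encoding of polynomial equations by elementary constraints follows the tradition of Mn\"ev's theorem \cite{Mn}.

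\section{A class of nilpotent Lie algebras}\label{sec:algebras}

In this section we define our Lie algebras and study their automorphisms.

Let $\cP$ and $\cQ$ be finite sets of integers $\geq3$, and let $L=\max(\cP\cup\cQ)$. The elements of $\cP\cap\cQ$ are called \emph{links}. For $\ell\in\cP\cup\cQ$ let $W_\ell$ be a real vector space of dimension $m_\ell\geq 1$ with a fixed basis, where $m_\ell=1$ if $\ell\in\cP$. Put
\[
\frm=\bigoplus_\ell\,\bigoplus_{s=0}^{\ell-1}D^sW_\ell .
\]
Here $D^sW_\ell$ is a copy of $W_\ell$, and $D\in\End(\frm)$ is the shift, with $D^\ell W_\ell=0$. Set
\[
V=\bigoplus_{\ell\in\cP}W_\ell,\qquad Z=\bigoplus_{\ell\in\cQ}Z_\ell,\qquad Z_\ell=D^{\ell-1}W_\ell,
\]
and let $\pi\colon\frm\to V$ be the projection along the other summands. Take a surjective map $c\colon\Lambda^2V\to Z$ such that $c(v,\cdot)\neq0$ for $v\neq0$. We define $\frg=\frg_c=\R x\oplus\frm$ by
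\begin{equation}\label{eq:bracket}
[x,u]=Du,\qquad [u,u']=c(\pi u,\pi u')\qquad(u,u'\in\frm).
\end{equation}
The Jacobi identity holds because $\pi D=0$, $\pi Z=0$ and $DZ=0$. Brackets raise the exponent $s$, so $\frg$ is nilpotent. The ideal $\frm$ is the centralizer of $[\frg,\frg]=D\frm$, its center is $\ker\pi$, and $[\frm,\frm]=Z$. Thus automorphisms of $\frg$ preserve $\frm$, $\ker\pi$ and $Z$, and act on $V\cong\frm/\ker\pi$.

Write $\cP=\{p_1>\dots>p_n\}$. Let $v_i$ be the basis vector of $W_{p_i}$, let $\{v^i\}$ be the dual basis of $V^*$, and put $v^{ij}=v^i\wedge v^j$. We use the unipotent groups
\begin{align*}
U&=\{\phi\in \mathrm{GL}(V): \phi v_i-v_i\in\langle v_{i+1},\dots,v_n\rangle\text{ for all }i\},\\
U_Z&=\{\psi\in \mathrm{GL}(Z): (\psi-\Id)Z_\ell\subset Z_{>\ell}\text{ for all }\ell\},
\end{align*}
where $Z_{>\ell}=\bigoplus_{\ell'>\ell}Z_{\ell'}$. For $\ell\in\cQ$ let $E_\ell=\bigoplus_{\ell'\leq\ell}c^*Z_{\ell'}^*\subset\Lambda^2V^*$, and define $E_{<\ell}$ similarly. Let $\frt$ be the space of the $w=\mathrm{diag}(w_1,\dots,w_n)$ whose action $v^{ij}\mapsto(w_i+w_j)v^{ij}$ preserves every $E_\ell$. For $w\in\frt$ let $\chi_\ell(w)$ be the trace on $E_\ell/E_{<\ell}$. We assume:
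\begin{itemize}
\item[(H1)] $U$ preserves each $E_\ell$ and acts trivially on $E_\ell/E_{<\ell}$. Equivalently, $c(\phi\,\cdot,\phi\,\cdot)\in U_Z\,c$ for all $\phi\in U$.
\item[(H2)] $\dim\frg>2(n+\dim Z+2)$.
\item[(H3)] There are $\dim\frt+1$ links, and the equations $\chi_{p_i}(w)=w_i+(p_i-1)w_0$, one for each link $p_i$, have no nonzero solution $(w,w_0)\in\frt\times\R$.
\end{itemize}
Now consider numbers $a_\ell,b_\ell$, for $\ell\in\cP\cup\cQ$, such that
\begin{gather}
a_\ell-b_\ell=\ell,\qquad a_\ell=0\text{ if }\ell\notin\cQ,\qquad b_\ell=0\text{ if }\ell\notin\cP,\label{eq:L1}\\
\sum_{\ell\in\cQ}a_\ell\,\chi_\ell(w)=\sum_{i=1}^n b_{p_i}w_i\quad\text{for all }w\in\frt,\label{eq:L2}\\
\sum_\ell m_\ell(\ell-1)\Bigl(b_\ell+\frac\ell2\Bigr)=1.\label{eq:L3}
\end{gather}
After \eqref{eq:L1} there is one unknown for each link, and the matrix of \eqref{eq:L2}--\eqref{eq:L3} is, up to signs, the transpose of the one in (H3). So there is a unique solution. Our last assumption concerns this solution:
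\begin{itemize}
\item[(H4)] The $a_\ell$ with $\ell\in\cQ$ are distinct and nonzero, and so are the $b_\ell$ with $\ell\in\cP$. If $\ell\in\cP$ and $s\in\{1,\dots,L\}\setminus\{\ell\}$, then $b_\ell+s\notin\{0\}\cup\{a_{\ell'}:\ell'\in\cQ\}$.
\end{itemize}

\begin{definition}
The Lie algebra $\frg$ is \emph{admissible} if (H1)--(H4) hold.
\end{definition}

\begin{lemma}\label{lem:aut}
Let $\frg$ be admissible.
\begin{enumerate}
\item[(i)] For each $y\in\frm$ there is an automorphism taking $x$ to $x+y$ and acting trivially on $V$.
\item[(ii)] If an automorphism $\phi$ preserves $\R x$, then $\phi x=\pm x$, and $\phi$ acts on $V$ by an element of $\mathrm{diag}(\pm1,\dots,\pm1)\,U$.
\item[(iii)] $\frg$ is characteristically nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $J\colon V\to\bigoplus_{\ell\in\cQ}D^{\ell-2}W_\ell$ with $DJ=c(\pi y,\cdot)$. Since $\ell\geq3$, we have $\pi J=0$. By \eqref{eq:bracket}, the map $x\mapsto x+y$, $u\mapsto u-J\pi u$ is an automorphism.

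(ii) If $\phi x=\lambda_0x$, then $\phi D=\lambda_0D\phi$. So $\phi$ preserves the kernels and images of the powers of $D$. Hence it is block triangular on $\frm/D\frm\cong\bigoplus W_\ell$, with diagonal blocks $\phi_\ell$ and no component from $W_\ell$ to $W_{\ell'}$ for $\ell'>\ell$. It also preserves each $Z_{\geq\ell}$, with diagonal blocks $\lambda_0^{\ell-1}\phi_\ell$ on $Z$.

Thus $\phi$ acts on $V$ by an element of $\lambda U$, with $\lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, and it preserves every $E_\ell$. By (H1), $\lambda$ preserves every $E_\ell$, and for a link $\ell=p_i$ it acts on $E_\ell/E_{<\ell}$ as $\lambda_i\lambda_0^{\ell-1}$. These conditions on $(\lambda,\lambda_0)$ define an algebraic subgroup of $(\R^*)^{n+1}$ whose Lie algebra is zero by (H3). The subgroup is therefore finite, and all $\lambda_i=\pm1$.

(iii) The semisimple part of a derivation is a derivation, so it suffices to show that a semisimple derivation $\delta$ vanishes. It preserves a line complementary to $\frm$, which by (i) we may take to be $\R x$. Apply (ii) to $\phi=\exp(s\delta)$. By continuity all the signs are $+$. Then $\phi_\ell=\Id$ for $\ell\in\cP$, and by (H1) also for $\ell\in\cQ$. So $\phi$ commutes with $D$ and is unipotent on $\frm/D\frm$, hence on $\frg$. Thus $\delta$ is nilpotent, and $\delta=0$.
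\end{proof}

\section{Einstein pseudo-metrics on admissible Lie algebras}\label{sec:reduction}

In this section $\frg$ is admissible, and we determine all the solutions of \eqref{eq:E}. On a nilpotent Lie algebra we have \cite[Proposition 2.1]{CR1}
\begin{equation}\label{eq:ricci}
2\Ric(g)(u,u')=g(du^\flat,du'^\flat)-g(\ad u,\ad u').
\end{equation}
Let $\alpha\in\frg^*$ be given by $\alpha(x)=1$ and $\alpha(\frm)=0$.

\begin{lemma}\label{lem:nonnull}
If $g$ satisfies \eqref{eq:E}, then $t=g(\alpha,\alpha)$ is nonzero.
\end{lemma}

\begin{proof}
Otherwise $y=\alpha^\sharp$ lies in $\frm$. Consider the space of the $u\in\ker\pi$ orthogonal to $Z$ and to $Dy$. Its codimension in $\frg$ is at most $n+\dim Z+2$. For such $u$ we have $\ad u=-\alpha\otimes Du$ and $du^\flat=-\alpha\wedge(u^\flat\circ\ad x)$. Moreover $g(\alpha,u^\flat\circ\ad x)=g(u,Dy)=0$. By \eqref{eq:ricci}, $\Ric(g)$ restricts to zero on this space. So the space is totally isotropic, contradicting (H2).
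\end{proof}

Hence $\frm$ is nondegenerate, and by Lemma \ref{lem:aut}(i) we may assume that $x\perp\frm$. For any pseudo-metric with $x\perp\frm$, put $Y=tD^*\in\End(\frm)$, where $t=1/g(x,x)$. Let $R_1$ and $R_2$ be the self-adjoint operators given by the two terms of \eqref{eq:ricci} for the Lie algebra $\frm$. Then \eqref{eq:E} is equivalent to
\begin{gather}
[D,Y]+R_1-R_2=\Id,\label{eq:CM}\\
\tr(DY)=-1,\qquad \tr(Y\circ\ad u|_\frm)=0\quad(u\in\frm).\label{eq:xeq}
\end{gather}
The image of $R_1$ lies in $Z$, and $R_2$ vanishes on $\ker\pi$. In particular
\begin{equation}\label{eq:zero}
DR_1=0,\qquad R_1Y=0,\qquad R_2D=0.
\end{equation}
Define $A=R_1|_Z\in\End(Z)$ and $B=\pi R_2|_V\in\End(V)$.

Let $h$ be the restriction to $V^*\cong\pi^*V^*$ of the pseudo-metric on $\frm^*$, with entries $h^{ij}$. Let $\Omega$ be the form on $Z^*$ obtained by pulling back $\Lambda^2h$ by $c^*$, and put
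\[
Q(v,v')=\sum_{i,j}h^{ij}g\bigl(c(v,v_i),c(v',v_j)\bigr).
\]
Regarding bilinear forms as linear maps, we have
\begin{equation}\label{eq:AB}
A=\Omega\circ g|_Z,\qquad B=h\circ Q .
\end{equation}
If $w\in\End(V)$ and $w'\in\End(Z)$ satisfy $w'c=c(w\,\cdot,\cdot)+c(\cdot,w\,\cdot)$, then
\begin{equation}\label{eq:equiv}
\tr(w'A)=\tfrac12\sum h^{ij}h^{kl}g\bigl(w'c(v_i,v_k),c(v_j,v_l)\bigr)=\tr(wB).
\end{equation}
None of this requires $h$ or $g|_Z$ to be nondegenerate.

\begin{lemma}\label{lem:triangular}
Let $g$ satisfy \eqref{eq:E}, with $x\perp\frm$. Then
\[
(A-a_\ell)Z_\ell\subset Z_{>\ell},\qquad (B-b_{p_i})v_i\in\langle v_{i+1},\dots,v_n\rangle .
\]
\end{lemma}

\begin{proof}
Let $T\in\End(\frm)$ preserve $Z$ and $\ker\pi$, inducing $T_Z$ on $Z$ and $T_V$ on $V$. Multiplying \eqref{eq:CM} by $T$ and taking traces gives
\begin{equation}\label{eq:trace}
\tr([T,D]Y)+\tr(T_ZA)-\tr(T_VB)=\tr T .
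\end{equation}
For $f\colon W_\ell\to W_{\ell'}$, let $T_f$ be the map commuting with $D$ which equals $D^{\max(0,\ell'-\ell)}f$ on $W_\ell$ and vanishes on the other $W$'s. We put $T=T_f$ in \eqref{eq:trace}.

If $\ell>\ell'$ both lie in $\cP$, then $T_Z=0$ and $T_V=f$. So $B$ has no component from $W_{\ell'}$ to $W_\ell$. If $\ell<\ell'$ both lie in $\cQ$, then $T_V=0$, and $A$ has no component from $Z_{\ell'}$ to $Z_\ell$. If $\ell=\ell'$, we find that the diagonal blocks satisfy $A_\ell-B_\ell=\ell\Id$, where an absent block counts as zero. Since $m_\ell=1$ for $\ell\in\cP$, the diagonal blocks are scalars satisfying \eqref{eq:L1}.

These scalars satisfy \eqref{eq:L2}, by \eqref{eq:equiv} with $w\in\frt$. Finally, let $T$ be multiplication by $s$ on $D^sW_\ell$. Then $[T,D]=D$ and $T_V=0$, so \eqref{eq:trace} and \eqref{eq:xeq} give \eqref{eq:L3}. By uniqueness, the scalars are $a_\ell$ and $b_\ell$.
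\end{proof}

We call a pseudo-metric on $\R x\oplus\frm$ \emph{standard} if $\R x$ and all the $D^sW_\ell$ are mutually orthogonal and
\begin{equation}\label{eq:standard}
g(D^su,D^su')=t^{-s}\prod_{j=1}^s(-b_\ell-j)\;g(u,u')\qquad(u,u'\in W_\ell,\ s<\ell).
\end{equation}
The products are nonzero by \eqref{eq:L1} and (H4).

\begin{lemma}\label{lem:standard}
Let $g$ satisfy \eqref{eq:E}, with $x\perp\frm$. There are $c'\in U_Z\,c$ and an isomorphism $\phi\colon\frg_{c'}\to\frg$, fixing $x$ and inducing an element of $U$ on $V$, such that $\phi^*g$ is standard.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:triangular} and (H4), $A$ and $B$ are invertible and diagonalizable. By \eqref{eq:AB}, $g|_Z$ and $h$ are nondegenerate. So $Z$ is the orthogonal sum of the eigenspaces $\tilde Z_\ell=\ker(A-a_\ell)$, and $\tilde Z_\ell$ is a complement of $Z_{>\ell}$ in $Z_{\geq\ell}$. Set $\tilde Z_\ell=0$ for $\ell\notin\cQ$.

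Likewise, $\pi$ identifies $\tilde V=(\ker\pi)^\perp\subset\frm$ with $V$, and $R_2|_{\tilde V}$ with $B$. Thus $\tilde V$ has an orthogonal basis of eigenvectors $\tilde v_i$ of $R_2$, with $\pi\tilde v_i\in v_i+\langle v_{i+1},\dots,v_n\rangle$. Since $D\frm\subset\ker\pi$, we have $Y\tilde V=0$.

Let $\ell=p_i$ and $v=\tilde v_i$. From \eqref{eq:CM} and \eqref{eq:zero} we get, by induction on $s\geq1$,
\begin{equation}\label{eq:ladder}
YD^sv=-(b_\ell+s)D^{s-1}v+R_1D^{s-1}v .
\end{equation}
Applying $R_1$ gives $(A-b_\ell-s)R_1D^{s-1}v=0$. By (H4) and $D^L=0$, it follows that
\begin{equation}\label{eq:R1}
R_1D^{s-1}v=0\quad(s\neq\ell),\qquad R_1D^{\ell-1}v\in\tilde Z_\ell .
\end{equation}
Take the least $s$ with $D^sv=0$. Then \eqref{eq:ladder} reads $(b_\ell+s)D^{s-1}v=R_1D^{s-1}v$, so (H4) and \eqref{eq:R1} force $s=\ell$. If $\ell$ is a link, this equality also shows that $D^{\ell-1}v\in\tilde Z_\ell$. We put $\tilde W_\ell=\R v$.

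Next let $\ell\in\cQ\setminus\cP$ and $0\neq z\in\tilde Z_\ell$, so that $R_1z=\ell z$. By \eqref{eq:R1}, $z$ is orthogonal to every $D^s\tilde V$. Hence $Y^sz\in\ker\pi$ for all $s\geq0$. Now \eqref{eq:CM} and \eqref{eq:zero} give
\[
DY^sz=(s-\ell)Y^{s-1}z\qquad(s\geq1).
\]
As $Y$ is nilpotent, the least $s$ with $Y^sz=0$ is $\ell$. We put $\tilde W_\ell=Y^{\ell-1}\tilde Z_\ell$, which $D^{\ell-1}$ maps isomorphically onto $\tilde Z_\ell$.

In both cases, every $u\in\tilde W_\ell$ satisfies
\begin{equation}\label{eq:chain}
Yu=0,\qquad D^\ell u=0,\qquad YD^su=-(b_\ell+s)D^{s-1}u\quad(1\leq s<\ell).
\end{equation}
The $\tilde W_\ell$ are mutually orthogonal. This is already known when one of the two indices is in $\cP$, and for $\ell<\ell'$ outside $\cP$ it follows from $D^{\ell'-1}\tilde W_\ell=0$. By \eqref{eq:chain} and $Y=tD^*$, all the $D^s\tilde W_\ell$ are then mutually orthogonal and satisfy \eqref{eq:standard}. They are nondegenerate, since $\R\tilde v_i$ and $\tilde Z_\ell$ are. Counting dimensions, $\frm$ is their direct sum.

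Define $\phi$ to fix $x$, to commute with $D$ and to send $v_i$ to $\tilde v_i$. For $\ell\in\cQ\setminus\cP$, let it send $W_\ell$ to $\tilde W_\ell$ so that $\phi z\equiv z$ modulo $Z_{>\ell}$ for $z\in Z_\ell$. This congruence also holds for a link $\ell=p_i$, because the $W_\ell$-component of $\tilde v_i$ is $v_i$. So $\phi|_Z\in U_Z$. Also $\phi$ preserves $\ker\pi$ and induces some $\phi_V\in U$. The pulled-back bracket is that of $\frg_{c'}$ with $c'=(\phi|_Z)^{-1}c(\phi_V\cdot,\phi_V\cdot)$, which lies in $U_Z\,c$ by (H1).
\end{proof}

We can now state the reduction. Regard $h=(h_1,\dots,h_n)\in(\R^*)^n$ as a diagonal form on $V^*$, so that $v^{ij}$ has square norm $h_ih_j$. The fixed bases of the $W_\ell$ give bases of the $E_\ell$. On the open set where all the $E_\ell$ are nondegenerate, let $\Gamma_\ell(h)$ be the Gram determinant of $E_\ell$ divided by that of $E_{<\ell}$, and define
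\begin{equation}\label{eq:Phi}
\Phi(h)=\sum_{\ell\in\cQ}a_\ell\log|\Gamma_\ell(h)|-\sum_{i=1}^nb_{p_i}\log|h_i| .
\end{equation}

\begin{theorem}\label{th:reduction}
If $\frg$ is admissible, then $\cE(\frg)$ is homeomorphic to the set of pairs $(t,h)\in\R^*\times(\R^*)^n$ such that $h$ is a critical point of $\Phi$ and
\begin{equation}\label{eq:link}
\frac{\Gamma_\ell(h)}{h_i}=\frac{a_\ell\,t^{\ell-1}}{\prod_{j=1}^{\ell-1}(-b_\ell-j)}\qquad\text{for every link }\ell=p_i .
\end{equation}
\end{theorem}

\begin{proof}
To a solution $g$ of \eqref{eq:E} we attach $t=g(\alpha,\alpha)$ and the ratios $h_i$ of consecutive leading principal minors of $(h^{ij})$. By Lemma \ref{lem:aut}, $t$ and the minors are invariant under $\Aut(\frg)$. By Lemmas \ref{lem:nonnull} and \ref{lem:standard} they are nonzero, and $h_i=1/(\phi^*g)(v_i,v_i)$.

Let $c'\in U_Z\,c$ and let $g$ be any standard pseudo-metric on $\frg_{c'}$. We determine when it satisfies \eqref{eq:E}. The relations \eqref{eq:chain} hold on each $W_\ell$, so $\tr(DY)=-1$ by \eqref{eq:L3}. The map $Y\circ\ad u|_\frm$ vanishes on $\ker\pi$ and takes values in $\ker\pi$, so it is traceless. Thus \eqref{eq:xeq} holds. Moreover $[D,Y]$ equals $1+b_\ell$ on $W_\ell$, equals $1-a_\ell$ on $D^{\ell-1}W_\ell$, and equals $1$ on the other summands. So \eqref{eq:CM} is equivalent to
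\[
A|_{Z_\ell}=a_\ell\Id\quad(\ell\in\cQ),\qquad Bv_i=b_{p_i}v_i\quad(1\leq i\leq n).
\]

By \eqref{eq:AB}, the condition on $A$ says that $\Omega$ is block diagonal, with invertible blocks $\Omega_\ell$, and that $g|_{Z_\ell}=a_\ell\Omega_\ell^{-1}$. By the Gram--Schmidt process, some $c'\in U_Z\,c$ gives such an $\Omega$ exactly when all the $E_\ell$ are nondegenerate. This $c'$ is unique, and $\det\Omega_\ell=\Gamma_\ell(h)$. For $\ell\notin\cP$, the equality $g|_{Z_\ell}=a_\ell\Omega_\ell^{-1}$ just prescribes $g|_{W_\ell}$. For a link it is \eqref{eq:link}, in view of \eqref{eq:standard}.

Assume the condition on $A$. If $w$ is in the Lie algebra of $U$, then $w'$ in \eqref{eq:equiv} is in that of $U_Z$, so $\tr(wB)=0$. Thus $B$ is triangular. Being self-adjoint for a diagonal form, it is diagonal. Its $i$-th entry is
\[
h_i\sum_jh_j\,g\bigl(c'(v_i,v_j),c'(v_i,v_j)\bigr)
=\sum_\ell a_\ell\tr\Bigl(\Omega_\ell^{-1}h_i\frac{\partial\Omega_\ell}{\partial h_i}\Bigr)
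=\sum_\ell a_\ell\,h_i\frac{\partial\log|\Gamma_\ell|}{\partial h_i},
\]
where $\Omega_\ell$ is differentiated with $c'$ fixed. The last equality holds because, at a block diagonal matrix, off-diagonal blocks do not affect the determinant to first order. So the condition on $B$ says that $h$ is a critical point of $\Phi$.

We have shown that the pairs $(t,h)$ in the statement correspond bijectively and continuously to the pairs $(c',g)$ with $g$ standard and satisfying \eqref{eq:E}. By Lemma \ref{lem:standard}, the map $[g]\mapsto(t,h)$ therefore takes values in the stated set and is injective. Finally, every $\psi\in U_Z$ extends to a map $\Id+\sum T_f$ of $\frm$, with $f\colon W_\ell\to W_{\ell'}$ and $\ell<\ell'$, which commutes with $D$ and acts trivially on $V$. This gives an isomorphism $\frg\to\frg_{\psi c}$ depending continuously on $\psi$. Pulling back by it provides a continuous inverse.
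\end{proof}

\section{A 30-dimensional counterexample}\label{sec:example}

In this section we answer the question of Conti and Rossi. Take $\cP=\{9,6,4,3\}$, $\cQ=\{3,4,6,7,9\}$, all $m_\ell=1$, and $W_7=\R e$. So $D=\ad x$ has five Jordan chains on $\frm$, of lengths $9,6,4,3,7$, which start at $v_1,v_2,v_3,v_4,e$. Let the remaining nonzero brackets be
\begin{equation}\label{eq:example}
\begin{gathered}
{}[v_1,v_2]=D^2v_4,\qquad [v_1,v_3]=D^3v_3,\qquad [v_2,v_3]=D^5v_2,\\
[v_1,v_4]=D^5v_2+D^6e,\qquad [v_2,v_4]=D^8v_1 .
\end{gathered}
\end{equation}

\begin{theorem}\label{th:example}
The 30-dimensional Lie algebra defined by \eqref{eq:example} is characteristically nilpotent, and it has no Einstein pseudo-metric of nonzero scalar curvature in any signature.
\end{theorem}

\begin{proof}
The spaces $c^*Z_\ell^*$ for $\ell=3,4,6,7,9$ are spanned by
\[
v^{12},\qquad v^{13},\qquad v^{14}+v^{23},\qquad v^{14},\qquad v^{24}.
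\]
An element of $U$ changes $v^{ij}$ by terms with smaller sum of indices, so (H1) holds. Condition (H2) reads $30>22$.

We have $\frt=\{w:w_1+w_4=w_2+w_3\}$, and there are four links. The equations in (H3) are
\[
w_1+w_2-w_4=2w_0,\quad w_1=3w_0,\quad w_1+w_4-w_2=5w_0,\quad w_2+w_4-w_1=8w_0 .
\]
The first and third give $2w_1=7w_0$. So $w_0=w_1=0$, and then $w=0$.

The solution of \eqref{eq:L1}--\eqref{eq:L3} is
\[
\begin{array}{c|rrrrr}
\ell&3&4&6&7&9\\\hline
a_\ell&200&-422&194&7&-8\\
b_\ell&197&-426&188&0&-17
\end{array}
\]
Indeed, taking $\chi_6=\chi_7=w_1+w_4$, the two sides of \eqref{eq:L2} differ by $4(w_2+w_3-w_1-w_4)$. Equation \eqref{eq:L3} reads $397-1272+955+21-100=1$. Since $L=9$, the table shows that (H4) holds. So the Lie algebra is admissible, and it is characteristically nilpotent by Lemma \ref{lem:aut}.

For $\ell=3$ and $\ell=9$, equation \eqref{eq:link} becomes
\[
\frac{h_1h_2}{h_4}=\frac{200\,t^2}{198\cdot199}>0,\qquad
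\frac{h_2h_4}{h_1}=\frac{-8\,t^8}{16\cdot15\cdots9}<0 .
\]
Multiplying, we get $h_2^2<0$. By Theorem \ref{th:reduction}, $\cE(\frg)$ is empty.
\end{proof}

\section{Lie algebras with prescribed Einstein moduli space}\label{sec:universal}

In this section we fix a real algebraic set $X\subset\R^k$ and construct an admissible $\frg$ with $\cE(\frg)\cong X$. We realize $X$ as the critical set of a polynomial, then of a sum of logarithms of quadrics, and finally we pass to a function of the form \eqref{eq:Phi}.

\begin{lemma}\label{lem:F}
There is a polynomial $F(u_1,\dots,u_s)$ with nonnegative coefficients, containing a constant term and a pure power of each variable, whose critical set $\Sigma$ in $(\R^*)^s$ is homeomorphic to $X$. Moreover $F=1$ on $\Sigma$, and $\Sigma\subset[-2,2]^s$.
\end{lemma}

\begin{proof}
Let $s=k+3$. For $z\in X$ put $u_{k+1}=1/(1+|z|^2)$ and $u_i=1+z_iu_{k+1}$ for $i\leq k$. The image of $X$ is defined in $(\R^*)^{k+1}$ by
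\[
u_{k+1}^2-u_{k+1}+\sum_{i\leq k}(u_i-1)^2=0,
\]
together with the equations of $X$ at $z_i=(u_i-1)/u_{k+1}$, cleared of denominators. In these equations replace each negative coefficient $-\kappa$ by $\kappa u_{k+2}$, and add the equation $u_{k+2}+1=0$. Call the resulting polynomials $f_j$, and set
\[
F=1+(u_s+1)^3+(u_s+1)\sum_jf_j^2 .
\]
Since $\partial F/\partial u_s=3(u_s+1)^2+\sum f_j^2$, the critical set is given by $u_s=-1$ and all $f_j=0$. The assertions follow.
\end{proof}

Put $u_0=1$. Choose a sequence of monomials $1=\mu_0,\mu_1,\dots,\mu_R$ which passes through all the monomials of $F$, such that each $\mu_\nu/\mu_{\nu-1}$ is a quotient of two of $u_0,\dots,u_s$. Write $F=\sum\kappa_\nu\mu_\nu$ with $\kappa_\nu\geq0$. If $F$ has integer coefficients, we repeat monomials so that $\kappa_\nu\in\{0,1\}$.

Let $r_0=s+4$ and $r=r_0+2R+1$. Give each $i\in\{1,\dots,r-1\}$ a label $e(i)\in\{0,\dots,s\}$ so that
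\begin{gather*}
e(1)=e(2)=e(3)=e(r_0+R)=0,\qquad e(j+3)=j\quad(1\leq j\leq s),\\
\mu_\nu/\mu_{\nu-1}=u_{e(r_0+\nu-1)}/u_{e(r-\nu)}\qquad(1\leq\nu\leq R).
\end{gather*}
Let $I=\{2,3\}\cup\{r_0,\dots,r-1\}$. For $i\in I$, let $i^*<i$ be the first index with the same label as $i$. We use variables $h_1,\dots,h_{n_0}$, where $n_0=r+3|I|$. Divide the indices after $r$ into consecutive triples $(j,j+1,j+2)$ and assign one triple to each $i\in I$, giving the last one to $i=3$. With $\rho_i=h_{i+1}/h_i$, we identify $u_1,\dots,u_s$ with $\rho_4/\rho_1,\dots,\rho_{s+3}/\rho_1$. For $i\in I$ with triple $(j,j+1,j+2)$ we put
\[
C_i=\frac{\rho_i}{\rho_{i^*}},\qquad \xi_i=\frac{\rho_{j-1}}{\rho_1},\qquad \eta_i=\frac{\rho_{i^*}}{\rho_j},\qquad \zeta_i=\frac{\rho_{j+1}}{\rho_{i-1}} .
\]
Then $(h_1,\rho_1,u,C,\xi,\eta,\zeta)$ is a system of monomial coordinates on $(\R^*)^{n_0}$. Let $\cC$ be the following collection of quadrics, where $i$ runs over $I$:
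\begin{align*}
\textstyle\sum_\nu\kappa_\nu h_{r_0+\nu}h_{r-\nu}&=h_{r_0}h_r\,\tilde F(u,C),\\
h_2h_{j-1}+h_1h_j&=h_2h_{j-1}(1+\xi_i),\\
h_{i^*}h_{j+1}+h_{i^*+1}h_j&=h_{i^*}h_{j+1}(1+\eta_i),\\
h_ih_{j+1}+h_{i+1}h_j+h_{i-1}h_{j+2}&=h_ih_{j+1}(1+C_i\eta_i+\zeta_i).
\end{align*}
The first line defines $\tilde F$. By the choice of labels, $\tilde F(u,1)=F(u)$, and each $C_i$ occurs in $\tilde F$ only with exponents $0$ and $\pm1$.

All the monomials of a given quadric have the same sum of indices, which we call its \emph{level}. The levels lie strictly between $6$ and $2n_0+1$. No monomial is a square, and no monomial occurs twice in $\cC$. To see this, compare monomials with the same larger index. The only possible coincidence is between $h_{i-1}h_{j+2}$ and the monomial $h_2h_{j+2}$ of the next triple, and we avoided it by placing $i=3$ last.

For real numbers $N_i$, define, where the quadrics do not vanish,
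\[
\Psi=-\log|\tilde F|+\sum_{i\in I}\Bigl(\log\Bigl|\frac{\xi_i^2\,\zeta_i^2}{(1+\xi_i)(1+\eta_i)(1+C_i\eta_i+\zeta_i)}\Bigr|+N_i\log|C_i|\Bigr).
\]
Fix an integer $N\geq F(2,\dots,2)+2$.

\begin{lemma}\label{lem:Psi}
If $|N_i|\geq N$ for all $i$, then the critical set of $\Psi$ in the variables $(u,C,\xi,\eta,\zeta)$ is homeomorphic to $X$.
\end{lemma}

\begin{proof}
The equations for $\xi_i$ and $\zeta_i$ give $\xi_i=-2$ and $\zeta_i=-2(1+C_i\eta_i)$. The equation for $\eta_i$ then becomes $C_i/(1+C_i\eta_i)=1/(1+\eta_i)$, that is, $C_i=1$. So the equations for $u$ say that $u\in\Sigma$. Since $F=1$ on $\Sigma$, the equation for $C_i$ is
\[
\frac{\eta_i}{1+\eta_i}=\frac{\partial\tilde F}{\partial C_i}(u,1)-N_i .
\]
The derivative has absolute value at most $F(2,\dots,2)$, so the right-hand side is neither $0$ nor $1$. Hence there is exactly one solution $\eta_i$. It differs from $0$ and $-1$, and it depends continuously on $u\in\Sigma$.
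\end{proof}

\begin{theorem}\label{th:universal}
For every real algebraic set $X$ there is a characteristically nilpotent Lie algebra $\frg$ such that $\cE(\frg)$ is homeomorphic to $X$. If $X$ is defined over $\mathbb Q$, the structure constants can be taken in $\{0,\pm1\}$.
\end{theorem}

\begin{proof}
\emph{The Lie algebra.} Let $\Psi_0$ be the function $\Psi$ with all $N_i=N$. It has the form
\[
\Psi_0=\sum_{i\leq n_0}\varepsilon_i\log|h_i|-\sum_{P\in\cC}\log|P|,\qquad\varepsilon_i\in\mathbb Z .
\]
Let $n=2n_0$, and put $\varepsilon_i=0$ for $i>n_0$. We complete our coordinates to $(\R^*)^n$ by $y_i=h_ih_{n+1-i}$, for $i\leq n_0$. Let $\cC'$ consist of $\cC$ and the two quadrics $h_2h_4$ and $\sum y_i$. They are the only members of $\cC'$ of levels $6$ and $n+1$.

Fix an odd integer $\gamma>2+2\max|\varepsilon_i|$. Let $M$ be a large integer, and put $q_l=M+\gamma l$. In what follows, the constants in $O(\cdot)$ do not depend on $M$.

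To $P=\sum_{i<j}\kappa_{ij}h_ih_j\in\cC'$ we attach the form $\omega_P=\sum\sqrt{\kappa_{ij}}\,v^{ij}$, whose square norm is $P(h)$. These forms are mutually orthogonal. We take $c$ to be an isomorphism, specified as follows. For each $l$, the space $c^*Z^*_{q_l-1}$ has as basis the $\omega_P$ of level $l$. The space $c^*Z^*_{q_l}$ has a basis of monomials $v^{ij}$ which completes these to a basis of $\langle v^{ij}:i+j=l\rangle$. Zero spaces are omitted, and this defines $\cQ$. Finally, set
\begin{gather*}
p_1=q_{n+1}-1,\qquad p_2=q_6-1,\qquad p_3=q_4,\qquad p_4=q_3,\\
p_i=M-\gamma(n-2)i+\varepsilon_i\qquad(5\leq i\leq n).
\end{gather*}
This sequence is strictly decreasing and $p_5<M$, so the links are $p_1,\dots,p_4$. The spaces $Z_{p_1},\dots,Z_{p_4}$ are lines, and the corresponding functions $\Gamma_{p_i}/h_i$ are
\begin{equation}\label{eq:four}
\frac{\sum y_i}{h_1},\qquad h_4=h_1\rho_1^3C_2C_3,\qquad h_1,\qquad \frac{h_1h_2}{h_4}=\frac{h_1}{\rho_1^2C_2C_3}.
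\end{equation}
If $X$ is defined over $\mathbb Q$, then $F$ can be taken integral, all $\kappa_{ij}\in\{0,1\}$, and the structure constants are $0,\pm1$.

\smallskip
\emph{Conditions} (H1)--(H3). Condition (H1) holds because $U$ changes each $v^{ij}$ by terms of lower level, and (H2) holds for large $M$.

The $\omega_P$ involve disjoint sets of monomials. So $w\in\frt$ if and only if every $P\in\cC'$ is homogeneous when $h_i$ is given weight $w_i$. This means that $C,\xi,\eta,\zeta$ have weight zero, that the $y_i$ have a common weight, and that the monomials of $F$ have a common weight. By Lemma \ref{lem:F}, the last condition says that $u$ has weight zero. Thus $\frt$ has dimension 3. In our coordinates it is generated by the scalings of $h_1$, of $\rho_1$, and of all the $y_i$ together.

The matrix of the equations in (H3) is then the exponent matrix of the monomial map
\begin{equation}\label{eq:monomial}
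(y,h_1,\rho_1,t)\longmapsto\bigl(yh_1^{-1}t^{1-p_1},\ h_1\rho_1^3t^{1-p_2},\ h_1t^{1-p_3},\ h_1\rho_1^{-2}t^{1-p_4}\bigr).
\end{equation}
Up to sign, its determinant is $2p_2-5p_3+3p_4=\gamma-2$. So (H3) holds. Since the determinant is odd, \eqref{eq:monomial} is a bijection of $(\R^*)^4$.

\smallskip
\emph{The function $\Phi$.} Write $\beta_i=b_{p_i}$ for $i\leq4$. Up to constants, $\Gamma_{q_l-1}$ is the product of the $P$ of level $l$, and $\Gamma_{q_l-1}\Gamma_{q_l}$ is the product of the $h_ih_j$ with $i<j$ and $i+j=l$. Hence
\[
\sum_{\ell\in\cQ}\ell\log|\Gamma_\ell|=\sum_{i<j}q_{i+j}\log|h_ih_j|-\sum_{P\in\cC'}\log|P|+\text{const}.
\]
Put $K=nM+\gamma n(n+1)/2$. Then $\sum_{j\neq i}q_{i+j}=K-M+\gamma(n-2)i$. For $i\geq5$, adding $-b_{p_i}=p_i$ to this gives $K+\varepsilon_i$. Therefore
\begin{equation}\label{eq:split}
\Phi=\Psi_0+K\sum_i\log|y_i|+(\beta_1-1)\log\Bigl|\sum_iy_i\Bigr|+\Theta+\text{const},
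\end{equation}
where $\Theta$ is the following combination, with constant coefficients:
\[
\Theta=-\sum_{i\leq4}\bigl(M+O(1)\bigr)\log|h_i|+(\beta_3-\beta_1)\log|h_1|+\beta_2\log|h_4|+\beta_4\log\Bigl|\frac{h_1h_2}{h_4}\Bigr| .
\]
We rewrite $\Theta$ in terms of $\log|h_1|$, $\log|\rho_1|$, $\log|C_2|$ and $\log|C_3|$. Equation \eqref{eq:L2} says that $\Phi$ is invariant under the three scalings. So $\beta_1=1-Kn_0$, and the coefficients of $\log|h_1|$ and $\log|\rho_1|$ in $\Theta$ vanish:
\[
\beta_2+\beta_3+\beta_4=\beta_1+4M+O(1),\qquad 3\beta_2-2\beta_4=6M+O(1).
\]
With $\theta=\beta_2/2$, we obtain
\begin{gather*}
\beta_1=-\tfrac12n^2M+O(1),\qquad \beta_1+\dots+\beta_4=(4-n^2)M+O(1),\\
(\beta_2,\beta_3,\beta_4)=(2\theta,-5\theta,3\theta)+O(M).
\end{gather*}
The coefficients of $\log|C_2|$ and $\log|C_3|$ in $\Theta$ are both $\beta_2-\beta_4+O(M)=-\theta+O(M)$.

There are $\sum m_\ell=n+\binom n2-4$ Jordan chains, all of length $M+O(1)$. So \eqref{eq:L3} reads
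\[
\tfrac12\Bigl(n+\tbinom n2-4\Bigr)M^2-(n-4)M^2+(4-n^2)M^2+(\gamma-2)\theta=O(M),
\]
that is,
\begin{equation}\label{eq:theta}
(\gamma-2)\,\theta=\tfrac34(n^2+n-8)M^2+O(M).
\end{equation}

\smallskip
\emph{Condition} (H4). For $\ell\in\cQ\setminus\cP$ we have $a_\ell=\ell=M+O(1)$. For $\ell\in\cP\setminus\cQ$ we have $b_\ell=-\ell$, so the numbers $b_\ell+1,\dots,b_\ell+L$ lie between $-M+O(1)$ and $O(1)$, and only $b_\ell+\ell$ is zero. By \eqref{eq:theta}, for large $M$ the four intervals $[\beta_i,\beta_i+L]$ are disjoint from one another and from $[-2M,2M]$. The $i$-th interval contains $a_{p_i}=\beta_i+p_i$. This proves (H4). So $\frg$ is admissible, and it is characteristically nilpotent by Lemma \ref{lem:aut}.

\smallskip
\emph{The moduli space.} By \eqref{eq:split}, up to a constant,
\[
\Phi=\Psi+K\Bigl(\sum_i\log|y_i|-n_0\log\Bigl|\sum_iy_i\Bigr|\Bigr).
\]
Here $N_i=N$ for $i\neq2,3$, while $N_2$ and $N_3$ are $-\theta+O(M)$. For large $M$, Lemma \ref{lem:Psi} applies. The second summand is critical exactly when all the $y_i$ have a common value $y$. So the critical set of $\Phi$ is homeomorphic to $X\times(\R^*)^3$, with $(y,h_1,\rho_1)$ free.

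On this set $C_2=C_3=1$. By \eqref{eq:four}, the equations \eqref{eq:link} then say that the map \eqref{eq:monomial} takes a fixed value in $(\R^*)^4$. This happens for exactly one $(y,h_1,\rho_1,t)$. Theorem \ref{th:reduction} now gives $\cE(\frg)\cong X$.
\end{proof}

Recall that $\exists\R$ is the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations with integer coefficients has a real solution. It contains NP (see \cite{SS}).

\begin{corollary}\label{cor:ETR}
Deciding whether a nilpotent Lie algebra, given by rational structure constants, has a non Ricci-flat Einstein pseudo-metric is $\exists\R$-complete. This remains true for characteristically nilpotent Lie algebras.
\end{corollary}

\begin{proof}
By \eqref{eq:ricci}, equation \eqref{eq:E} is a polynomial system in the entries of $g$ and $g^{-1}$, so the problem lies in $\exists\R$.

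Conversely, by introducing a variable for each arithmetic operation, any system becomes one whose equations have the form $z_i=1$, $z_i+z_j=z_l$ or $z_iz_j=z_l$. For such a system, $F$ has bounded degree and the sum of its coefficients is polynomially bounded. So $R$, $N$, $n$ and $\gamma$ can be chosen polynomially bounded. The constants in $O(\cdot)$ in the last proof are bounded by fixed polynomials in $n$, $\gamma$ and $N$, so $M$ can be taken to be a fixed polynomial in these numbers. Thus $\frg$ is constructed in polynomial time.
\end{proof}

\begin{remark}
When $X$ is defined over $\mathbb Q$, the simply connected group with Lie algebra $\frg$ has a lattice by Malcev's theorem \cite{Mal}. All the pseudo-metrics of Theorem \ref{th:universal} then descend to Einstein metrics on a compact nilmanifold. Note that $\cE(\frg)$ counts only left-invariant metrics, and that it identifies them by automorphisms of $\frg$.
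\end{remark}

\section{Closed $\G_2^*$-structures inducing Einstein pseudo-metrics}\label{sec:G2}

In this section we answer the question of \cite{FFS}. The corresponding statement for closed $\G_2$-structures on compact manifolds is due to Cleyton and Ivanov \cite{CI} and to Bryant \cite{Br}, whose proof we follow.

A $\G_2^*$-structure on a 7-manifold is a 3-form which in some coframe at each point is
\[
\varphi=-e^{127}-e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
It induces the metric $g=\mathrm{diag}(-1,-1,-1,-1,1,1,1)$, the volume form $\vol=e^{1\dots7}$ and a Hodge operator $\star$. If $d\varphi=0$, the torsion 2-form $\tau$ is defined by $d{\star}\varphi=\tau\wedge\varphi$.

\begin{theorem}\label{th:G2}
Let $\varphi$ be a closed $\G_2^*$-structure on a compact manifold without boundary, or on a unimodular Lie algebra, for instance a nilpotent one. If $g$ is Einstein, then it is Ricci-flat.
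\end{theorem}

\begin{proof}
For closed $\G_2$-structures, Bryant \cite[Sections 2 and 4]{Br} shows that
\[
\scal(g)=-\tfrac12g(\tau,\tau),\qquad \tau^2\wedge\varphi=-g(\tau,\tau)\vol,\qquad \tau^2\wedge\star\tau^2=g(\tau,\tau)^2\vol .
\]
He also shows that $d\tau-\frac3{14}g(\tau,\tau)\varphi-\frac12\star\tau^2$ is the image of the trace-free Ricci tensor under a fixed equivariant linear map.

Once the value of $\varphi$ at a point is fixed, these are polynomial identities in the first and second derivatives of $\varphi$ at that point. The derivatives range over the linear space defined by $d\varphi=0$, so the identities hold for complex derivatives as well. Multiplying $e^1,\dots,e^4$ by $\sqrt{-1}$ turns the $\G_2^*$-form, its metric and its volume form into those of a $\G_2$-structure. Hence the identities hold for closed $\G_2^*$-structures.

If $g$ is Einstein, it follows that
\[
d(\tau^3)=3\,\tau^2\wedge d\tau=\tfrac67\,g(\tau,\tau)^2\vol=\tfrac{24}7\scal(g)^2\vol .
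\]
On a compact manifold the left-hand side has integral zero. On a unimodular Lie algebra it vanishes, since every 6-form is closed. In both cases $\scal(g)=0$.
\end{proof}

\end{document}
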